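\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\Ss}{\mathfrak S_\star}
\newcommand{\nus}{\nu_\star}
\newcommand{\zs}{\zeta_\star}
\newcommand{\mus}{\mu_\star}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
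\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of boundary Allen--Cahn asymptotics]
{A short proof of the boundary asymptotics for planar vectorial
Allen--Cahn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dai, Fu, Wang, and Wang proved that bounded-energy Neumann solutions of a
planar multi-well Allen--Cahn system concentrate on a rectifiable set, and
that their potential energy converges to the weight of a free-boundary
stationary varifold. We give a short proof of their full theorem which does
not rely on Bethuel's interior theory. Two integrations by parts and a
covering argument give a quadratic energy decay, valid on all small disks
whether or not they meet the boundary. The limiting stress--energy tensor is
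then a rotation of the jump part of a $BV$ gradient, which gives
rectifiability, absolute continuity, and the discrepancy relations in one
step. No reflection and no monotonicity formula are needed, and a $C^2$
boundary suffices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega$ be a bounded planar domain of class $C^2$, and let
$0<\eps\le1$. The Allen--Cahn energy of a map $u:\Omega\to\R^k$ is
\[
 \cE_\eps(u;\Omega):=\int_\Omega e_\eps(u)\dd x,
 \qquad
 e_\eps(u):=\frac\eps2\abs{\nabla u}^2+\frac1\eps V(u),
\]
where $V\ge0$ has finitely many non-degenerate zeros. We are concerned with
critical points whose energy stays bounded as $\eps\to0$.

Minimizers are described by $\Gamma$-convergence, both for scalar
\cite{ModicaMortola,Modica} and for vector-valued maps
\cite{Baldo,FonsecaTartar}. General scalar critical points converge to
stationary varifolds, by Hutchinson and Tonegawa \cite{HT} in the interior
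and by Li, Parise, and Sarnataro \cite{LPS} up to a Neumann boundary; see
also \cite{MT} for the flow. These results depend on equipartition of energy,
which can fail for systems \cite{BLO}.

For planar systems the interior theory is due to Bethuel \cite{Bethuel}. Dai,
Fu, Wang, and Wang \cite{DFWW} extended it to the Neumann problem. They take
Bethuel's theorem as an input, flatten the boundary conformally, reflect, and
redo his clearing-out argument with a variable coefficient. They then
identify the boundary part of the stress and prove an almost monotonicity
formula. In a later paper on the flow in a torus \cite{DFWWflow}, the same
authors keep Bethuel's clearing-out argument but replace his
measure-theoretic analysis by the theorems of De Philippis--Rindler
\cite{DPR} and Allard \cite{Allard}. Here we prove the theorem of \cite{DFWW}
using only linear elliptic estimates and textbook facts on measures and $BV$
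functions.

\subsection{Setting and main results}

We keep the hypotheses of \cite{Bethuel,DFWW} on the potential.

\begin{assum}\label{assum:V}
The function $V:\R^k\to[0,\infty)$ is smooth, and:
\begin{enumerate}[label=$(\arabic*)$]
\item its zero set is $\Sigma=\{\sigma_1,\dots,\sigma_q\}$, with
$2\le q<\infty$;
\item its Hessian is positive definite on $\Sigma$;
\item for some $R_\infty,\alpha_\infty>0$ one has
$y\cdot\nabla V(y)\ge\alpha_\infty\abs y^2$ whenever $\abs y\ge R_\infty$
(so that $V\to\infty$ at infinity).
\end{enumerate}
\end{assum}

Write $N$ for the outer unit normal of $\partial\Omega$. By a \emph{solution}
of the Neumann problem
\begin{equation}\label{eq:system}
 -\eps\Delta u+\eps^{-1}\nabla V(u)=0\quad\text{in }\Omega,
 \qquad \partial_Nu=0\quad\text{on }\partial\Omega,
\end{equation}
we mean a map $u\in H^1(\Omega;\R^k)$ with $\nabla V(u)\in L^1$ and
\begin{equation}\label{eq:weak}
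 \int_\Omega\bigl(\eps\,\partial_iu\cdot\partial_i\xi
 +\eps^{-1}\nabla V(u)\cdot\xi\bigr)\dd x=0
 \quad\text{for all }\xi\in(H^1\cap L^\infty)(\Omega;\R^k).
\end{equation}
To solutions $u_j$ with parameters $\eps_j$ we attach the measures
\[
 \nu_j:=e_{\eps_j}(u_j)\dd x,\qquad
 \zeta_j:=\eps_j^{-1}V(u_j)\dd x,\qquad
 \mu_j:=\eps_j(\nabla u_j)^T\nabla u_j\dd x
\]
on $\overline\Omega$. The last one takes values in the symmetric $2\times2$
matrices.

\begin{defn}\label{defn:junction}
Let $S\subset\overline\Omega$. A \emph{regular arc} of $S$ is an embedded
open $C^1$ arc that is a relatively open subset of $S$. We call
$p\in S\cap\partial\Omega$ a \emph{finite-type boundary junction} if, near
$p$, the set $S$ is the union of finitely many embedded unit-speed $C^1$
half-arcs $\gamma_\ell:[0,r_\ell)\to\overline\Omega$ that start at $p$ and
are otherwise disjoint. We put $\tau_\ell:=\gamma_\ell'(0)$. The notion is
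local at $p$, and we take the half-arcs so short that each punctured branch
$\gamma_\ell((0,r_\ell))$ is a regular arc.
\end{defn}

For $C^3$ domains the following statement is \cite[Theorem 1.3]{DFWW}.

\begin{thm}[Compactness and free-boundary stationarity]\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded $C^2$ domain and let
Assumption~\ref{assum:V} hold. Consider solutions $u_j$ of \eqref{eq:system}
with $\eps=\eps_j\in(0,1]$, where $\eps_j\downarrow0$ and
$\cE_{\eps_j}(u_j;\Omega)\le M_0<\infty$. Along a subsequence,
$\nu_j,\zeta_j,\mu_j$ converge weakly star on $\overline\Omega$ to measures
$\nus,\zs,\mus$, and the following assertions hold for the closed set
$\Ss:=\supp\nus$.
\begin{enumerate}[label=$(\arabic*)$]
\item On compact subsets of $\overline\Omega\setminus\Ss$, the maps $u_j$
converge uniformly to a locally constant map
$\bar u_0:\overline\Omega\setminus\Ss\to\Sigma$. The sets
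$E_\alpha:=\Omega\cap\{\bar u_0=\sigma_\alpha\}$ partition $\Omega$ up to a
null set, and
\[
 u_j\to\sum_{\alpha=1}^q\sigma_\alpha\mathbf 1_{E_\alpha}
 \quad\text{in }L^1(\Omega),
 \qquad
 \sum_{\alpha=1}^q\Per(E_\alpha;\Omega)\le C(V)M_0.
\]

\item The set $\Ss$ is countably $1$-rectifiable, equals $\supp\zs$, and has
$\cH^1(\Ss)\le C(V,\Omega)M_0$.

\item One has $\nus=e\,\cH^1\llcorner\Ss$, $\zs=\Theta\,\cH^1\llcorner\Ss$,
and $\mus=m\,\cH^1\llcorner\Ss$, where
\[
 c_0\le\Theta\le e\le C_0\Theta\le C_1,\qquad \abs{m_{il}}\le2e
 \qquad\cH^1\text{-a.e.\ on }\Ss.
\]
Here $c_0,C_0>0$ depend only on $V$ and $\Omega$, and $C_1=C(V,\Omega)M_0$.

\item Let $\tau$ and $n$ be the approximate unit tangent and normal of $\Ss$,
and write $m_{n\tau}:=n\cdot m\tau$, and so on. Then
\[
 2\Theta=m_{nn}-m_{\tau\tau},\qquad m_{n\tau}=0,\qquad e=m_{nn}
 \qquad\cH^1\text{-a.e.\ on }\Ss.
\]

\item The varifold with carrier $\Ss$ and multiplicity $\Theta$ is stationary
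with free boundary, that is,
\begin{equation}\label{eq:stationary}
 \int_{\Ss}(\tau\otimes\tau):DX\dd\zs=0
\end{equation}
whenever $X\in C^1(\overline\Omega;\R^2)$ and $X\cdot N=0$ on
$\partial\Omega$.

\item Near $\cH^1$-almost every point of $\Ss\cap\Omega$, the set $\Ss$ is a
straight segment on which $\Theta$ is constant. On each regular arc of $\Ss$,
in particular on each one contained in $\partial\Omega$, the weight $\Theta$
is almost everywhere equal to a positive constant. At a finite-type boundary
junction $p$, the constant weights $\Theta_\ell$ of the punctured branches
satisfy
\begin{equation}\label{eq:balance}
 N(p)^\perp\cdot\sum_\ell\Theta_\ell\tau_\ell=0.
\end{equation}
If there is only one branch, it is therefore orthogonal to $\partial\Omega$
at $p$.
\end{enumerate}
\end{thm}

\begin{rem}
The measure $\zs$ can charge $\partial\Omega$, already for scalar equations
\cite{MNW}. Our argument does not have to separate this part of $\zs$ from
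the rest. It also covers regular arcs that lie partly in $\partial\Omega$ and
partly in $\Omega$.
\end{rem}

\subsection{Difficulties and strategies}

Since no suitable monotonicity formula is available for $\eps>0$, two things
are hard to obtain: a lower density bound for $\nus$, and the form of the
limiting stress $T:=\nus I-\mus$. We proceed in three steps.

\smallskip
\paragraph{\emph{1. Quadratic decay.}}
The energy density satisfies a Caccioppoli inequality, obtained by testing
the equation with $\nabla V(u)$, and a Poincar\'e inequality, obtained from
the Pohozaev identity. Both hold across the boundary. In a disk of energy
$\cE$, the set where $u$ is far from $\Sigma$ is covered by $O(\cE/\eps)$
disks of radius $2\eps$. By the first inequality, circles that stay away from
these disks carry little energy. By the second, such circles control the
energy they enclose. The plan of combining well-chosen circles with the
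Pohozaev identity and iterating is Bethuel's \cite{Bethuel}, and the covering
is the bad-disk argument of Ginzburg--Landau theory \cite{BBH}. The
simplification comes from selecting circles by their distance to the bad
disks, so that the level sets of $u$ never have to be studied.

\smallskip
\paragraph{\emph{2. The stress as a jump.}}
By the first step, $T$ lives on a set of finite length. Its extension by zero
has a measure as divergence. Hence $T$ is a rotation of the jump part of a
$BV$ gradient, and symmetry forces $T=2(\tau\otimes\tau)\zs$. That the
divergence constraint determines the form of $T$ was observed in
\cite{DFWWflow} by means of \cite{DPR}; see \cite{BRR} for a similar
treatment of the Ambrosio--Tortorelli stress, including the extension by
zero. We use instead the classical representation of planar divergence-free
measures by $BV$ functions, as found for example in \cite{CFM}.

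\smallskip
\paragraph{\emph{3. Geometry of the limit.}}
Once $T\ge0$ is known, a single test field bounds the density from above. The
interior segments are the edges of a convex potential of $T$. This is the
Airy stress function, which Smyrnelis \cite{Smyrnelis} used for Allen--Cahn
systems at fixed $\eps$.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} lists the standard tools and the basic bounds on
solutions. Section~\ref{sec:clearing} proves decay and clearing-out,
Section~\ref{sec:stress} determines the limiting stress, and
Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection{Notations and conventions}

\begin{itemize}
\item Positive constants $c,C$ depend only on $V$ and $\Omega$.
\item $B_r(x)$ is an open disk of $\R^2$, and $\abs G$ is the Lebesgue
measure of a set $G$. Integrals with no domain or measure indicated are
Lebesgue integrals over $\Omega$. Measures on $\overline\Omega$ are extended
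to $\R^2$ by zero.
\item We sum over repeated indices and write $A:B=A_{il}B_{il}$ and
$(a_1,a_2)^\perp=(-a_2,a_1)$. The divergence of a matrix is taken row by row.
\item We fix $b\in C_c^2(\R^2)$ equal near $\partial\Omega$ to the signed
distance, negative in $\Omega$. We extend the normal to $\R^2$ by
$N:=\nabla b$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Standard tools}

We quote four results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:elliptic}
Let $U\subset\R^2$ be a bounded $C^2$ domain. If $v\in H^1(U)$ solves weakly
$\Delta v=f$ with zero Neumann data, and $v,f$ are bounded, then
$v\in W^{2,4}(U)\subset C^1(\overline U)$ and
$\norm{\nabla v}_\infty\le C_U(\norm v_\infty+\norm f_\infty)$. The constant
depends only on a lower bound for the size, and an upper bound for the $C^2$
norm, of local graph charts of $\partial U$. This is the local $W^{2,4}$
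estimate followed by the Sobolev embedding; see \cite[Section 15]{ADN} and
\cite[Chapter 2]{Grisvard}.

\item\label{F:density}
If $\lambda\ge0$ is a Radon measure and
$\limsup_{r\to0}\lambda(B_r(x))/(2r)\ge t>0$ on a Borel set $S$, then
$\lambda\ge t\,\cH^1\llcorner S$ \cite[Theorem 2.56]{AFP}.

\item\label{F:tangent}
If $S$ is countably $1$-rectifiable and $\lambda=\theta\,\cH^1\llcorner S$ is
a finite measure with $\theta>0$, then for $\cH^1$-a.e.\ $x\in S$ the
measures $r^{-1}\lambda(x+r\,\cdot)$ converge weakly star, as $r\to0$, to
$\theta(x)\cH^1$ restricted to the approximate tangent line
\cite[Theorem 2.83]{AFP}. In particular
$\lambda(B_r(x))/(2r)\to\theta(x)$.

\item\label{F:BV}
The jump set $J_w$ of a map $w\in BV_{\rm loc}(\R^2;\R^2)$ is countably
$1$-rectifiable. If $n$ is its approximate normal and $w^\pm$ are the
one-sided traces, then
\[
 Dw\llcorner S=(w^+-w^-)\otimes n\;\cH^1\llcorner(J_w\cap S)
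\]
for every Borel set $S$ with $\cH^1(S)<\infty$
\cite[Theorem 3.78 and Proposition 3.92]{AFP}.
\end{enumerate}

\subsection{Pointwise bounds and the stress identity}

Until the end of Section~\ref{sec:clearing}, $u$ is a fixed solution of
\eqref{eq:system} with $0<\eps\le1$. We abbreviate
\[
 e_\eps:=e_\eps(u),\qquad
 \cE(x,r):=\int_{B_r(x)\cap\Omega}e_\eps\dd y.
\]

\begin{lem}\label{lem:bounds}
The map $u$ belongs to $W^{2,4}(\Omega)$, and at every $x\in\overline\Omega$
\begin{equation}\label{eq:bounds}
 \abs{u(x)}\le R_\infty,\qquad
 \eps\abs{\nabla u(x)}\le C,\qquad
 \eps V(u(x))^3\le C\,\cE(x,\eps).
\end{equation}
\end{lem}

\begin{proof}
We use the same truncation as \cite{DFWW}, namely
$F(y):=\min\{(\abs y-R_\infty)_+,1\}\,y/\abs y$. It is bounded, Lipschitz,
and the gradient of a convex function, so that
$\partial_iu\cdot\partial_i(F(u))\ge0$. Thus \eqref{eq:weak} with $\xi=F(u)$
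gives $\int\nabla V(u)\cdot F(u)\le0$. The integrand is positive where
$\abs u>R_\infty$ and zero elsewhere, which proves the first bound.

The map $u(\eps\,\cdot)$ and its Laplacian are now bounded by $C$ on
$\eps^{-1}\Omega$. Dilation by $\eps^{-1}\ge1$ only improves the boundary
charts, so \ref{F:elliptic} gives the regularity and the second bound.

Finally, let $t:=V(u(x))\le C$. Since $V(u)$ is $C/\eps$-Lipschitz, it is at
least $t/2$ on $\Omega\cap B_{ct\eps}(x)$, where we may assume $ct\le1$. This
set has area at least $ct^2\eps^2$, with a smaller $c$. Hence
$\cE(x,\eps)\ge ct^3\eps$.
\end{proof}

The stress--energy tensor $T_\eps:=e_\eps I-\eps(\nabla u)^T\nabla u$ is
symmetric, of class $W^{1,4}$, and satisfies
\begin{equation}\label{eq:trace}
 \tr T_\eps=2\eps^{-1}V(u),\qquad \abs{T_\eps}\le Ce_\eps.
\end{equation}
By \eqref{eq:system}, we have
$(\diver T_\eps)_i=(\eps^{-1}\nabla V(u)-\eps\Delta u)\cdot\partial_iu=0$ in
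$\Omega$ and $T_\eps N=e_\eps N$ on $\partial\Omega$. Therefore
\begin{equation}\label{eq:stress}
 \int T_\eps:DX=\int_{\partial\Omega}e_\eps\,X\cdot N\dd\cH^1
 \quad\text{for every Lipschitz }X:\overline\Omega\to\R^2.
\end{equation}

\section{Clearing-out up to the boundary}\label{sec:clearing}

\begin{thm}[Quadratic decay and clearing-out]\label{thm:clearing}
There are $r_0,\eta\in(0,1]$ and $C_*\ge4$, depending only on $V$ and
$\Omega$, such that for all $x\in\overline\Omega$ and $0<r\le r_0$,
\begin{equation}\label{eq:decay}
 \cE(x,r/4)\le C_*\,\frac{\cE(x,r)+\eps}{r}\,\cE(x,r).
\end{equation}
If moreover $\cE(x,r)\le\eta r$ and $\eps\le\eta r$, then
\begin{equation}\label{eq:clearing}
 V(u(x))^3\le C\eps/r.
\end{equation}
\end{thm}

\begin{rem}
Estimate \eqref{eq:decay} takes the place of the decay with exponent $3/2$ in
\cite{Bethuel} and \cite[Theorem 3.1]{DFWW}.
\end{rem}

\subsection{Two integral inequalities}

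By non-degeneracy we can fix $\delta>0$ such that $D^2V\ge cI$ and
$\abs{\nabla V}^2\ge cV$ within distance $\delta$ of $\Sigma$. Also,
$\abs{\nabla V}^2\le CV$ on $\{\abs y\le R_\infty\}$. Set
\[
 A:=\{x\in\overline\Omega:\dist(u(x),\Sigma)\ge\delta\},
 \qquad\text{so that }V(u)\ge c\text{ on }A.
\]

\begin{lem}[Caccioppoli inequality]\label{lem:cacc}
For every Lipschitz function $\phi\ge0$ on $\R^2$,
\begin{equation}\label{eq:cacc}
 \int\phi\,e_\eps\le C\eps\int\abs{\nabla\phi}\,e_\eps
 +C\int_A\phi\,\frac{V(u)}\eps\dd x.
\end{equation}
\end{lem}

\begin{proof}
The choice $\xi=\phi\nabla V(u)$ in \eqref{eq:weak} gives
\[
 \int\phi\Bigl(\eps\,\partial_iu\cdot D^2V(u)\partial_iu
 +\frac1\eps\abs{\nabla V(u)}^2\Bigr)
 =-\eps\int\partial_i\phi\;\partial_iu\cdot\nabla V(u).
\]
Outside $A$ the bracket is at least $ce_\eps$. On $A$, both $e_\eps$ and the
absolute value of the bracket are at most $C/\eps\le CV(u)/\eps$, by
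\eqref{eq:bounds}. On the right-hand side,
$\abs{\nabla u}\abs{\nabla V(u)}\le C\abs{\nabla u}\sqrt{V(u)}\le Ce_\eps$.
\end{proof}

\begin{lem}[Poincar\'e inequality]\label{lem:poincare}
There is $r_0=r_0(V,\Omega)\in(0,1]$ with the following property. If
$x\in\overline\Omega$, $\eps\le r\le r_0$, and $\phi\ge0$ is Lipschitz and
vanishes outside $B_r(x)$, then
\begin{equation}\label{eq:poincare}
 \int\phi\,e_\eps\le Cr\int\abs{\nabla\phi}\,e_\eps.
\end{equation}
\end{lem}

\begin{proof}
We first find a $C^1$ field $X$ such that
\begin{equation}\label{eq:field}
 X\cdot N=0\ \text{ on }B_r(x)\cap\partial\Omega,
 \qquad
 \abs X+\abs{DX-I}\le Cr\ \text{ in }B_r(x).
\end{equation}
If $B_r(x)$ misses $\partial\Omega$, take $X(y):=y-x$. Otherwise pick
$p\in B_r(x)\cap\partial\Omega$ and put
\[
 X(y):=y-p-g(y)N(y),\qquad g(y):=(y-p)\cdot N(y)-b(y).
\]
On $\partial\Omega$ we have $X\cdot N=b=0$. Since $g(p)=0$ and
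$\nabla g(y)=D^2b(y)(y-p)$, we have $\abs{\nabla g}\le Cr$ and
$\abs g\le Cr^2$ in $B_r(x)$. This proves \eqref{eq:field}.

Apply \eqref{eq:stress} to $\phi X$. The boundary term vanishes, and
\eqref{eq:trace} gives
\[
 2\int\phi\,\frac{V(u)}\eps\le Cr\int(\phi+\abs{\nabla\phi})\,e_\eps.
\]
Insert this in \eqref{eq:cacc} and use $\eps\le r$. For small $r_0$ the term
$Cr\int\phi\,e_\eps$ is absorbed on the left.
\end{proof}

\subsection{Energy decay and iteration}

\begin{proof}[Proof of Theorem~\ref{thm:clearing}]
\emph{Step 1: decay.}
We may assume $\eps\le r/4$, since otherwise \eqref{eq:decay} is trivial. Let
$z_1,\dots,z_L$, with $L\ge0$, be a maximal family of points of
$A\cap B_{3r/4}(x)$ at mutual distances at least $2\eps$. The disks
$B_\eps(z_i)$ are disjoint and lie in $B_r(x)$, and each has energy at least
$c\eps$ by \eqref{eq:bounds}. Thus $L\eps\le C\cE(x,r)$, and it is enough to
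prove
\begin{equation}\label{eq:goal}
 \cE(x,r/4)\le C\,\frac\eps h\,\cE(x,r),
 \qquad\text{where }h:=\frac r{32(L+1)}.
\end{equation}
This is trivial if $h<2\eps$, so let $h\ge2\eps$. Define
\[
 G:=\bigl\{s\in[r/4,r/2]:\bigl|s-\abs{z_i-x}\bigr|\ge2h
 \text{ for all }i\bigr\},
 \qquad
 W:=\{y\in\Omega:\abs{y-x}\in G\}.
\]
Then $\abs G\ge r/4-4hL\ge r/8$. Consider the Lipschitz functions
\[
 \phi(y):=\bigl|G\cap(\abs{y-x},\infty)\bigr|,
 \qquad
 \psi(y):=\dist\bigl(y,\,A\cup(\R^2\setminus B_{3r/4}(x))\bigr).
\]
The function $\phi$ is at least $r/8$ on $B_{r/4}(x)$, vanishes outside
$B_{r/2}(x)$, and has $\abs{\nabla\phi}=\mathbf 1_W$ a.e.\ in $\Omega$. The
function $\psi$ vanishes on $A$ and has
$\abs{\nabla\psi}\le\mathbf 1_{B_r(x)}$. By maximality the disks
$B_{2\eps}(z_i)$ cover $A\cap B_{3r/4}(x)$, so on $W$ we have
$\psi\ge\min\{2h-2\eps,r/4\}\ge h$. Using \eqref{eq:poincare} for $\phi$ and
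then \eqref{eq:cacc} for $\psi$, we obtain
\[
 \cE(x,r/4)\le C\int_We_\eps\dd y
 \le\frac Ch\int\psi\,e_\eps
 \le C\,\frac\eps h\,\cE(x,r),
\]
which is \eqref{eq:goal}.

\smallskip\noindent
\emph{Step 2: iteration.}
Put $\eta:=1/(32C_*)$. For $s\le r_0$, the inequalities $\cE(x,s)\le\eta s$
and $\eps\le\eta s$ imply $\cE(x,s/4)\le\cE(x,s)/16$, by \eqref{eq:decay}. By
induction,
\[
 \cE(x,s)\le\eta s^2/r
 \quad\text{for all }s\in\{r,r/4,r/16,\dots\}\text{ with }s\ge\eps/\eta.
\]
The smallest such $s$ lies in $[\eps,4\eps/\eta)$. Hence
$\cE(x,\eps)\le C\eps^2/r$, and \eqref{eq:clearing} follows from
\eqref{eq:bounds}.
\end{proof}

\section{Limiting stress and density estimates}\label{sec:stress}

Let $(u_j)$ be as in Theorem~\ref{thm:main}. As in the scalar theory
\cite{MT,LPS}, the choice $X=N$ in \eqref{eq:stress} shows that the measures
$\beta_j:=e_{\eps_j}(u_j)\,\cH^1\llcorner\partial\Omega$ have mass at most
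$CM_0$. We pass to a subsequence along which $\nu_j,\zeta_j,\mu_j,\beta_j$
converge weakly star to $\nus,\zs,\mus,\beta$, and we set $\Ss:=\supp\nus$
and $T:=\nus I-\mus$. The entries of $\mus$ are dominated by $2\nus$, so $T$
is a symmetric matrix measure carried by $\Ss$. In the limit,
\eqref{eq:trace} and \eqref{eq:stress} become
\begin{equation}\label{eq:limit}
 \tr T=2\zs,\qquad
 \int_{\overline\Omega}DX:\mathrm dT=\int_{\partial\Omega}X\cdot N\dd\beta
 \quad\text{for all }X\in C^1(\overline\Omega;\R^2).
\end{equation}
In particular $\diver T=-N\beta$ in $\R^2$, and $\beta$ is carried by
$\Ss\cap\partial\Omega$.

\subsection{The lower density bound}

\begin{lem}\label{lem:lower}
We have $\dist(u_j,\Sigma)\to0$ locally uniformly on
$\overline\Omega\setminus\Ss$. Moreover,
\begin{gather}
 \zs(B_r(x))\ge cr\quad\text{for }x\in\Ss,\ 0<r\le r_0,\label{eq:lower}\\
 c\,\cH^1\llcorner\Ss\le\zs\le\nus\le C\zs.\label{eq:compare}
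\end{gather}
\end{lem}

\begin{proof}
Clearly $\zs\le\nus$. Letting $j\to\infty$ in \eqref{eq:cacc}, with $\phi$
fixed, gives $\nus\le C\zs$.

Suppose that $x\in\overline\Omega$, $r\le r_0$, and
$\nus(B_{3r}(x))<\eta r$. For large $j$ we have $\nu_j(B_{2r}(x))\le\eta r$
and $\eps_j\le\eta r$, so \eqref{eq:clearing} holds at every point of
$\overline\Omega\cap B_r(x)$. As $\abs{u_j}\le R_\infty$, it follows that
$\dist(u_j,\Sigma)\to0$ uniformly there. For $\phi$ supported in $B_r(x)$,
the last term in \eqref{eq:cacc} is then eventually zero. Hence
$\nus(B_r(x))=0$.

If $x\notin\Ss$, the supposition holds for small $r$, which proves the first
assertion. If $x\in\Ss$, it must fail for every $r\le r_0$, which together
with $\nus\le C\zs$ proves \eqref{eq:lower}. The first inequality in
\eqref{eq:compare} now follows from \ref{F:density}.
\end{proof}

\subsection{Rectifiability and the form of the stress}

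\begin{prop}\label{prop:structure}
The set $\Ss$ is countably $1$-rectifiable. With $\tau$ its approximate unit
tangent, there is a function $\Theta$ such that
\begin{equation}\label{eq:structure}
 \zs=\Theta\,\cH^1\llcorner\Ss,\qquad T=2(\tau\otimes\tau)\,\zs.
\end{equation}
\end{prop}

\begin{proof}
The matrix field
\[
 H(x):=-\frac1{2\pi}\int_{\partial\Omega}
 N(y)\otimes\frac{x-y}{\abs{x-y}^2}\dd\beta(y)
\]
is locally integrable by Fubini's theorem, and $\diver H=-N\beta=\diver T$.
The rows of $T-H\dd x$ are thus divergence-free in $\R^2$, so they equal
$(Dw^1)^\perp$ and $(Dw^2)^\perp$ for a distribution $w=(w^1,w^2)$. Since
$Dw$ is a Radon measure, $w\in BV_{\rm loc}(\R^2;\R^2)$.

By \eqref{eq:compare}, $\cH^1(\Ss)\le CM_0$. Restriction to $\Ss$ therefore
removes $H\dd x$, while it leaves $T$ unchanged. So \ref{F:BV} gives
\[
 T=(w^+-w^-)\otimes\tau\;\cH^1\llcorner(J_w\cap\Ss),
\]
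where $\tau:=n^\perp$ is tangent to $J_w$. Because $T$ is symmetric,
$w^+-w^-=2\Theta\tau$ a.e.\ on $J_w\cap\Ss$ for some scalar function
$\Theta$. Taking the trace gives $\zs=\Theta\,\cH^1\llcorner(J_w\cap\Ss)$.
Finally, \eqref{eq:compare} yields
$c\,\cH^1(\Ss\setminus J_w)\le\zs(\Ss\setminus J_w)=0$. Hence $\Ss$ is
rectifiable and has a.e.\ the same tangent as $J_w$.
\end{proof}

\subsection{The upper density bound}

We use the classical fact that the density of a one-dimensional varifold is
bounded by its total first variation.

\begin{lem}\label{lem:upper}
For all $x\in\R^2$ and $r>0$, we have $\zs(B_r(x))\le CM_0r$.
\end{lem}

\begin{proof}
Let $z:=y-x$ and $X(y):=z/\sqrt{r^2+\abs z^2}$. Then $\abs X\le1$, and for
any unit vector $\tau$,
\[
 (\tau\otimes\tau):DX
 =\frac{r^2+\abs z^2-(\tau\cdot z)^2}{(r^2+\abs z^2)^{3/2}}
 \ge\frac1{3r}\mathbf 1_{B_r(x)}.
\]
By \eqref{eq:limit} and \eqref{eq:structure},
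$\frac2{3r}\zs(B_r(x))\le\beta(\partial\Omega)\le CM_0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Densities, discrepancy, and stationarity}

Assertion (2) is contained in \eqref{eq:compare} and
Proposition~\ref{prop:structure}. Since $\nus\le C\zs$ and the entries of
$\mus$ are dominated by $2\nus$, these measures have densities $e$ and $m$
with respect to $\cH^1\llcorner\Ss$, and $\abs{m_{il}}\le2e$. From
\eqref{eq:compare} we get $c\le\Theta\le e\le C\Theta$, and from
Lemma~\ref{lem:upper} and \ref{F:tangent} we get $\Theta\le CM_0$. This
proves (3).

In terms of densities, \eqref{eq:structure} reads
$eI-m=2\Theta\,\tau\otimes\tau$. The components of this identity in the frame
$(\tau,n)$ give (4). Inserting \eqref{eq:structure} in \eqref{eq:limit}
gives (5).

\subsection{Convergence of the phases}

By Lemma~\ref{lem:lower}, we can cover $\overline\Omega\setminus\Ss$ by
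countably many connected, relatively open sets on each of which
$\dist(u_j,\Sigma)\to0$ uniformly. On such a set, $u_j$ is close to a single
well when $j$ is large. Along a diagonal subsequence this well is eventually
independent of $j$. This gives $\bar u_0$ and the locally uniform
convergence. Convergence in $L^1$ follows because $\abs{\Ss}=0$ and
$\abs{u_j}\le R_\infty$.

The perimeter bound is the usual Modica--Mortola estimate. Take
$\Phi_\alpha\in C_c^\infty(\R^k)$ equal to $1$ near $\sigma_\alpha$ and to
$0$ near the other wells. Then $\abs{\nabla\Phi_\alpha}\le C(V)\sqrt V$, so
$\abs{\nabla(\Phi_\alpha(u_j))}\le C(V)e_{\eps_j}(u_j)$. Since
$\Phi_\alpha(u_j)\to\mathbf 1_{E_\alpha}$ in $L^1(\Omega)$, lower
semicontinuity gives $\Per(E_\alpha;\Omega)\le C(V)M_0$. This proves (1).

\subsection{Interior segments}

The first claim in (6) follows from (3), (5), and the work of Allard and
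Almgren \cite{AA}, as Bethuel points out in \cite{Bethuel}. In the plane
there is also the following direct argument.

Fix an open disk $B\subset\Omega$. There $\diver T=0$, so the symmetric
matrix measure
\[
 \begin{pmatrix}T_{22}&-T_{12}\\-T_{12}&T_{11}\end{pmatrix}
 =2(n\otimes n)\,\zs\ge0
\]
has curl-free rows. It is therefore the Hessian of a convex function
$\varphi$ on $B$, and $\Delta\varphi=2\zs$. This function is affine on each
component of $B\setminus\Ss$, and it is not affine near any point of $\Ss$.

Let $\mathcal F$ be the countable family of affine functions that agree with
$\varphi$ on a component of $B\setminus\Ss$. For $f\in\mathcal F$ we have
$\varphi\ge f$. Hence $K_f:=\{\varphi=f\}$ is convex and closed in $B$, and
it has interior points. For $f\ne g$, the set $K_f\cap K_g$ is empty or is an
interval, possibly a point, of the line $\{f=g\}$. Let $Z$ be the countable
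set of endpoints of all these intervals.

Take $x\in(\Ss\cap B)\setminus Z$ at which \ref{F:tangent} holds for $\zs$;
almost every point of $\Ss\cap B$ qualifies. For small $r$, the two opposite
open sectors forming
\[
 \{y\in B_r(x):\abs{(y-x)\cdot n(x)}>\tfrac12\abs{y-x}\}
\]
do not meet $\Ss$. Indeed, otherwise they contain points $y_i\in\Ss$ with
$s_i:=\abs{y_i-x}\to0$. By \eqref{eq:lower} on $B_{s_i/4}(y_i)$, the measures
$s_i^{-1}\zs(x+s_i\,\cdot)$ then give mass at least $c$ to the compact set
$\{\abs z\le2,\ \abs{z\cdot n(x)}\ge1/4\}$, contrary to \ref{F:tangent}.

The two sectors thus lie in sets $K_f$ and $K_g$, and $x\in K_f\cap K_g$.
Their convex hull is a neighborhood of $x\in\Ss$, so $f\ne g$. Since
$x\notin Z$, the set $K_f\cap K_g$ contains a segment centered at $x$. Now
$K_f$ lies in the half-plane $\{f\ge g\}$ and contains the triangle spanned by
this segment and an interior point of $K_f$. It therefore contains all points
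of that half-plane close to $x$. The same holds with $f$ and $g$ exchanged.
Near $x$ we conclude that
\[
 \varphi=\max\{f,g\},\qquad
 2\zs=\Delta\varphi=\abs{\nabla f-\nabla g}\,\cH^1\llcorner\{f=g\}.
\]

\subsection{Weights on arcs and balance at junctions}

Let $\gamma:J\to\Ss$ parametrize a regular arc by arclength. Constancy of the
weight is a local matter. We may thus assume that $\gamma(J)=\Ss\cap Q$ for an
open rectangle $Q$, and that this set is a graph over a side of $Q$. Every
$Y\in C_c^1(J;\R^2)$ is then of the form $X\circ\gamma$ with
$X\in C_c^1(Q;\R^2)$. Put $P:=2\Theta(\gamma)\gamma'$, and let $\tilde\beta$
be the image of $\beta\llcorner Q$ under $\gamma^{-1}$. By \eqref{eq:limit}
and \eqref{eq:structure},
\[
 \int_JP\cdot Y'\dd s=\int_JY\cdot N(\gamma)\dd\tilde\beta.
\]
So $P$ has bounded variation, and $DP=-N(\gamma)\tilde\beta$. Wherever
$\gamma$ touches $\partial\Omega$, the function $b\circ\gamma$ has a local
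maximum, and hence $\gamma'\cdot N(\gamma)=0$. It follows that
$\gamma'\cdot DP=0$.

The right-continuous representative satisfies $P=\abs P\gamma'$ everywhere.
For $s<t$ this gives
\[
 \gamma'(s)\cdot DP((s,t])\le\abs{P(t)}-\abs{P(s)}
 \le\gamma'(t)\cdot DP((s,t]).
\]
Since $\gamma'\cdot DP=0$, both outer terms are bounded in absolute value by
$(\osc_{[s,t]}\gamma')\,\abs{DP}((s,t])$. Summing over finer and finer
partitions of a compact interval, on which $\gamma'$ is uniformly continuous,
shows that $\abs P=2\Theta(\gamma)$ is constant. By (3) the constant is
positive.

Finally, let $p$ be a finite-type boundary junction. We localize at $p$ as in
\cite{DFWW}. Choose $\chi\in C_c^1(B_1(0))$ with $\chi(0)=1$, and set
$X_r(y):=\chi((y-p)/r)N(y)^\perp$. This field is tangent to $\partial\Omega$.
For small $r$, the map $X_r\circ\gamma_\ell$ is supported in $[0,2r]$ and has
derivative $O(1/r)$, while $\gamma_\ell'=\tau_\ell+o(1)$ on that interval. So
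\eqref{eq:stationary} gives
\[
 0=\sum_\ell\Theta_\ell\int_0^{2r}
 \gamma_\ell'\cdot(X_r\circ\gamma_\ell)'\dd s
 =-N(p)^\perp\cdot\sum_\ell\Theta_\ell\tau_\ell+o(1)
 \quad\text{as }r\to0.
\]
This is \eqref{eq:balance}. For a single branch it reads
$N(p)^\perp\cdot\tau_1=0$, because $\Theta_1>0$. This proves (6) and
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
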